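\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\HH{\mathbb{H}^2}

\begin{document}

\title{Existence of Non-Orientable Maps with Prescribed Vertex and Face Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which cycle types occur in the 3-factorizations that encode maps on non-orientable surfaces. On all but finitely many of these surfaces, we show that Euler's formula is the only obstruction to prescribing all vertex degrees and all face degrees, provided they are at least 3. The bound on the genus depends neither on the degrees nor on the size of the map. For such degrees, this proves a conjecture of Boros, Gurvich, Milani\v{c} and Vi\v{c}i\v{c} for all but finitely many Euler characteristics.
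\end{abstract}

\maketitle

\section{Introduction}

A map on a closed surface is described by three permutations with product one, whose cycles record its edges, vertices and faces. When one factor is a long cycle, factorizations can be counted exactly, by the formulas of Jackson \cite{J} and Goupil and Schaeffer \cite{GS} and the bijections of Vassilieva \cite{V} and Bernardi and Morales \cite{BM}. For three arbitrary cycle types it is not even known when the count is nonzero. In the orientable case this is the Hurwitz existence problem \cite{EKS}, which Song, Wen and Zhang \cite{SWZ} recently solved in prime degree by lifting covers from characteristic $p$. In the non-orientable case it asks for the support of the structure constants of the double coset algebra, which underlie the $b$-conjecture of Goulden and Jackson \cite{GJ}.

Boros, Gurvich, Milani\v{c} and Vi\v{c}i\v{c} \cite{BGMV} asked which pairs of sequences are the vertex and face degrees of a map. They found infinite families of exceptions on the sphere and the projective plane, and conjectured that there is none when the Euler characteristic $\chi$ is at most $0$. For odd $\chi$ the surface has to be non-orientable. The closest earlier result is due to Edmonds, Ewing and Kulkarni \cite{EEK}, who treated the case where both sequences are constant. Theorems of Eberhard type \cite{JJ} allow more general sequences, and produce polyhedral maps, but leave the number of cells of certain degrees unspecified. Character estimates \cite{LS} give orientable maps when the degrees are almost constant and the genus is proportional to the size. We prove the following.

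\begin{theorem}\label{main}
There is an absolute constant $G_0$ with the following property. Let $\mu$ and $\nu$ be partitions of $2E$ whose parts are all at least $3$, and suppose that
\[
G:=2+E-\ell(\mu)-\ell(\nu)\ \ge\ G_0 .
\]
Then the non-orientable surface with $G$ crosscaps carries a map with vertex degrees $\mu$ and face degrees $\nu$.
\end{theorem}

The degrees may be unbounded, and $G$ may stay equal to $G_0$ while $E$ tends to infinity. In that regime almost all of the map is planar, and the surface offers only a bounded number of crosscaps with which to correct errors. The theorem does not settle the whole conjecture of \cite{BGMV}: we do not treat degrees $1$ and $2$, and we do not compute $G_0$.

\medskip
\noindent{\bf Outline of the paper and additional notations}\\
Sections 2 and 3 introduce the surgeries and the building blocks. Section 4 gives a greedy construction of maps with long faces. Section 5 reduces the theorem to two propositions, which are proved in Section 6. One lemma on covers is left to the appendix.

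We write $\ell(\mu)$ for the number of parts of $\mu$, and set $L=400$. A pair $(q,r)$ of integers at least $3$ is \emph{spherical} if $1/q+1/r>1/2$ and \emph{hyperbolic} if $1/q+1/r<1/2$. The five spherical pairs are the vertex and face degrees of the Platonic solids.

\section{Maps, Matchings and Switches}

A \emph{map} is a connected graph, with loops and multiple edges allowed, embedded in a closed surface so that all faces are discs. Its \emph{cells} are its vertices and faces. The degree of a cell is its number of corners, and the \emph{type} $(\mu,\nu)$ lists the vertex degrees and the face degrees. Duality exchanges $\mu$ and $\nu$.

Barycentric subdivision cuts a map with $E$ edges into $4E$ triangles, called \emph{flags}. Adjacency across the three kinds of sides defines three matchings $\delta_0,\delta_1,\delta_2$ of the flags, which determine the map. The permutations $\delta_0\delta_2$, $\delta_2\delta_1$, $\delta_1\delta_0$ form a 3-factorization of the identity, and their cycle types are $(2^E)$, $\mu$, $\nu$ with every part repeated twice.

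For any list of cells, let $\kappa=\sum(d/4-1)$, where $d$ runs over their degrees. The cells of a map have $\kappa=-\chi=G-2$. Suppose that the vertex degrees and the face degrees in a list both sum to $n$. Writing each degree $d$ exactly $d$ times gives sequences $(q_i)$ and $(r_i)$ of length $n$, and
\begin{equation}\label{kappa}
\kappa=\sum_{i=1}^n\Big(\frac12-\frac1{q_i}-\frac1{r_i}\Big).
\end{equation}

We view maps as ribbon graphs. An edge is \emph{inner} if the same face lies on both of its sides, and is a \emph{border} otherwise. A border is never a bridge. To \emph{switch} two directed edges, cut both ribbons in the middle and join the first half of each to the second half of the other, left side to left side and right side to right side.

\begin{lemma}\label{switch}
Let $e'$ be a border between faces $f,f'$ of an orientable map $M'$, and let $e$ be an edge of another map $M$. Switching $e$ and $e'$ gives a map with the same vertex degrees as $M\sqcup M'$, which is orientable exactly when $M$ is.
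\begin{itemize}
\item[(i)] If $e$ is a border between $g$ and $g'$, the faces merge in two pairs, and either pairing can be obtained. The new edges are borders between the merged faces.
\item[(ii)] If $e$ is inner in a face $H$, then $H,f,f'$ merge into one face. The new edges are inner.
\end{itemize}
No other face changes.
\end{lemma}

\begin{proof}
The switch cross-connects the boundary curves through the two left sides, and then those through the two right sides. Each time the two curves are distinct, so they merge. Reversing $e'$ exchanges $f$ and $f'$. Since $e'$ is not a bridge, a cycle through $e$ can be rerouted through $M'-e'$. As $M'$ is orientable, the rerouted cycle is one-sided exactly when the original one is. This gives connectedness and the statement on orientability.
\end{proof}

We call operation (ii) \emph{grafting}. Its dual merges the two distinct ends of an edge of $M'$ into a vertex of $M$ that carries a loop. Statement (i) also holds, with the same proof, for two borders of one oriented map that involve four distinct faces, and the result is again oriented.

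\section{Partial Maps, Football Chains and Rings}

\subsection{Partial maps}
A \emph{partial map} is a ribbon graph in which some half-edges, the \emph{stubs}, are not yet joined. Boundary components without stubs are finished faces. Our partial maps have exactly one other boundary component, the \emph{circuit}. The stubs cut it into \emph{gaps}, and the length of a gap is its number of corners. We record the cyclic sequence of gap lengths. An isolated vertex of degree $d$ gives $(1^d)$. We use four moves on consecutive distinct gaps.

\begin{itemize}
\item \emph{Attach} a new vertex of degree $d$ to a stub: $x,y\to x+1,\,1^{d-2},\,y+1$. If the circuit has a single gap, that gap gains $2$.
\item \emph{Absorb} $y$, by joining its two stubs with a twist: $x,y,z\to x+y+z$.
\item \emph{Close} $y$, by joining its two stubs without a twist: $x,y,z\to x+z$. This finishes a face of degree $y$.
\item \emph{Cross}, by joining with a twist the stub after $x$ and the stub after $z$: $x,y,z,w\to x+z,\,y+w$.
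\end{itemize}

The rules for absorbing and crossing hold because a twisted join reverses the arc between its two stubs.

\begin{example}
Start from a vertex of degree $5$. Absorbing a gap gives $(3,1,1)$, and attaching a vertex of degree $3$ gives $(4,1,2,1)$. Closing the first gap leaves $(2,2)$, and a twisted join of the last two stubs finishes the map. It has type $((5,3),(4,4))$ and lies on the Klein bottle. This type does not occur on the torus \cite{IKRSS}.
\end{example}

\subsection{Football chains}
Let $(q,r)$ be spherical, and suppose that the corresponding Platonic solid has $v$ vertices and $f$ faces. By \emph{one solid's worth} of cells we mean $v$ vertices of degree $q$ and $f-2$ faces of degree $r$. Switching a border with an edge of the solid adds $r$ to both adjacent faces, uses one solid's worth of cells, and keeps the surface unchanged. We call this \emph{inserting a solid}. Starting from one solid and inserting $t-1$ more between the same two faces gives a \emph{column}. It is a planar map with two adjacent faces of degree $rt$, and its other cells make up $t$ solids' worth.

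If $(q,k)$ is not spherical, let $k_0$ be the least degree congruent to $k$ modulo $r$ such that $(q,k_0)$ is not spherical. Then $k_0\le10$.

\begin{lemma}\label{chain}
Let $N$ be a positive multiple of $6$, and let $t_j\ge0$ be integers indexed by $\mathbb Z/N$. There is a map on the torus whose vertices have degree $q$, with faces $F_j$ of degree
\[
k_0+r(t_{j-1}+t_j)\qquad(j\in\mathbb Z/N),
\]
and with all other faces of degree $r$. The faces $F_{N-1}$ and $F_0$ share a border. If $t_1>0$, two faces of degree $r$ share a border. The cells other than the $F_j$ make up $\sum t_j$ solids' worth, together with $N/6$ copies of a list that depends only on $q,r,k_0$.
\end{lemma}

\begin{proof}
Suppose first that $(q,r)\ne(3,3)$. The solid has an axis of order $r$ through two opposite faces. Cut it into $r$ equal sectors around this axis, and glue $m$ sectors cyclically. The resulting \emph{football} has two faces of degree $m$, its north and south poles, and its other cells have degrees $q$ and $r$. For $m\ge k_0-r$ we can choose distinct faces $A$ and $B$ of degree $r$ that border the north and the south pole respectively. For the cube this is because $m\ge2$. For the other three solids, no face borders both poles.

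Take $N/2$ footballs, the $i$th with $m=k_0-r+rt_{2i}$. Switch the chosen south border of each with the chosen north border of the next, cyclically. Do this so that the south pole merges with the next $A$, giving $F_{2i+1}$, and $B$ merges with the next north pole, giving $F_{2i+2}$. Each switch lowers $\chi$ by $2$, so the result is a torus. Now insert $t_{2i+1}$ solids between $F_{2i+1}$ and $F_{2i+2}$. Adding $r$ sectors to a football also uses one solid's worth of cells, which gives the count.

For $(q,r)=(3,3)$, index the hexagons of the hexagonal tiling by $\mathbb Z^2$, with neighbours at $\pm(1,0),\pm(0,1),\pm(1,1)$. Take the quotient by the lattice $x+y\equiv0\pmod N$. In this torus $F_j$ borders $F_{j+1}$, and for each $j$ two vertices are incident to $F_j,F_{j+1},F_{j+2}$. For each $j$ divisible by $3$, replace $k_0-6\in\{0,1,2\}$ of these two vertices by triangles. Every $F_j$ now has degree $k_0$. Insert $t_j$ tetrahedra between $F_j$ and $F_{j+1}$.

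In both cases, an inserted solid contains a border between two faces of degree $r$.
\end{proof}

Take $t_j=0$ for even $j$ and $t_j=(k-k_0)/r$ for odd $j$. Then every $F_j$ has degree $k$. We denote this torus by $T_N(q,r,k)$. It always has a border between two faces of degree at most $10$.

\begin{example}
For $(q,r,k)=(3,5,7)$, each football consists of two sectors of the dodecahedron. It contributes eight vertices, two pentagons and two heptagons to the torus.
\end{example}

\subsection{Rings}
Fix a hyperbolic pair $(Q,R)$. Let $\Delta$ be the reflection group of the hyperbolic triangle with angles $\pi/2,\pi/Q,\pi/R$, and let $\Delta^+$ be its rotation subgroup. Give every flag the shape of this triangle. A map then becomes a hyperbolic surface, with angle $2\pi d/Q$ at a vertex of degree $d$ and angle $2\pi d/R$ at the centre of a face of degree $d$. Points of angle different from $2\pi$ are \emph{cone points}. In a \emph{generalized map} we also allow half-edges that end at a cone point of angle $\pi$.

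\begin{definition}
A \emph{ring} is a two-sided simple closed geodesic that avoids the cone points. Two rings have the same \emph{type} if they have neighbourhoods related by an isometry that respects the tilings by flags.
\end{definition}

Every ring has the type of the core geodesic of $\HH/\langle g\rangle$ for some hyperbolic element $g\in\Delta^+$. Suppose that two maps contain rings of the same type, and that one of these rings is non-separating. We \emph{splice} the maps by cutting along both rings and regluing crosswise. The result is connected and still folds onto the triangle, so it is a map. Its cells have the same degrees as those of the two original maps, and it again contains a ring of the same type.

\begin{lemma}\label{short}
An orientable generalized map of positive genus, with all angles at most $2\pi$, contains a non-separating ring. The ring can be chosen disjoint from a given side of a flag that joins two points of angle $\pi$.
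\end{lemma}

\begin{proof}
Take a shortest closed curve that is nontrivial in homology modulo $2$. It is simple. At a cone point it would make an angle less than $\pi$ on one side, and could be shortened, so it avoids the cone points. For the last statement, first cut along the given side. This creates a null-homologous geodesic boundary, which the shortest curve cannot touch without coinciding with it.
\end{proof}

\begin{lemma}\label{connector}
\begin{itemize}
\item[(i)] Given finitely many ring types, there is a map with all vertices of degree $Q$ and all faces of degree $R$ that contains rings of these types and a one-sided curve, all pairwise disjoint.
\item[(ii)] If $R$ is even, every ring type occurs in an orientable generalized map whose cone points all have angle $\pi$. Moreover, this map has a side of a flag, disjoint from the ring, that joins the end of a half-edge to the centre of a face of degree $R/2$.
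\end{itemize}
\end{lemma}

The proof is given in the appendix.

\section{A greedy construction of maps with long faces}

\begin{lemma}\label{greedy}
Let $\mu,\nu$ be partitions of the same even integer, with all parts at least $3$. Suppose that $\nu$ has at most $\sum_j\lfloor\nu_j/L\rfloor$ parts smaller than $40$. Then there is a non-orientable map of type $(\mu,\nu)$ in which every face of degree at least $L$ has two inner edges, and every vertex of degree at least $L$ has two loops.
\end{lemma}

\begin{proof}
Call a face \emph{short} if its degree is less than $40$, and \emph{long} otherwise. Assign the short faces to long ones, giving at most $\lfloor k/L\rfloor$ to a face of degree $k$.

We divide the circuit into a nonempty arc, the \emph{head}, of total length $h$, followed by a possibly empty \emph{run} of gaps of length $1$. We start from any vertex, with one of its gaps as the head.

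\medskip\noindent{\bf Three procedures.}
\begin{itemize}
\item \emph{Widen.} If the run is empty, attach a vertex at the stub that follows the head; its new gaps form the run. Then move the first gap of the run into the head. This adds $1$ or $3$ to $h$.
\item \emph{Collapse.} If the head has an even number of gaps, widen. Then absorb inside the head until it is a single gap. This adds at most $3$ to $h$.
\item \emph{Grow $b$}, where the head ends with the gaps $b,x$. If the run has at least three gaps, cross: $b,x,1,1\to b+1,x+1$. Otherwise put the whole run into the head and attach a vertex between $b$ and $x$. The first new gap becomes the last gap of the head, and the other new gaps form the run.
\end{itemize}
Growing adds exactly $1$ to $b$, which remains second to last in the head. It adds at most $4$ to the total length of the rest of the head, and at most $3$ to the number of its gaps. Afterwards the circuit has at least three gaps, so $b$ can be closed. Closing $b$ adds at most $1$ to the rest of the head.

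\medskip\noindent{\bf Building one long face.}
Suppose that the head is a single gap with $h\le37$, and that the next long face has degree $k$.

(a) For each short face assigned to it, of degree $s$, widen twice. The head is then $a,b,1$ with $b\le2$. Grow $b$ to length $s$, close it, and collapse. This adds at most $6+4\cdot38+1+3=162$ to $h$. After all these short faces we have $h\le k-3$, and $h\le k-15$ if $k\ge L$.

(b) While $k-h>8$, perform a \emph{round}: widen twice and absorb. A round adds between $2$ and $6$ to $h$, and creates an edge with both sides in the head. At least two rounds take place if $k\ge L$. At the end, $3\le k-h\le8$.

(c) Widen, so that the head is $b,1$ with $1\le k-b\le8$. Grow $b$ to length $k$, close it, and collapse. The new head is a single gap of length at most $1+32+1+3=37$.

\medskip\noindent{\bf Vertices do not run out.}
The length of the circuit plus the degrees of the unused vertices always equals the total degree $S$ of the unfinished faces. A vertex is requested only when the run has at most two gaps. So one is available whenever $h+2<S$.

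This inequality holds during (a). Suppose next that another long face remains after the current one. Then $h\le k+33$ and $S\ge k+40$ until the current face is closed, while $h\le34$ and $S\ge40$ when the final collapse begins. So the inequality holds during (b) and (c) as well.

For the last long face, carry out (a), and then perform rounds until a vertex is requested and none is left. If $k\ge L$, at least two rounds are completed. The number of remaining stubs is positive and even. Absorb until two remain, and join them with a twist. The last face has the right degree by the count above, and the final twist makes the surface non-orientable.

\medskip\noindent{\bf Loops.}
Whenever a vertex is attached, the circuit has fewer than $120$ stubs. Let a vertex of degree $d\ge L$ enter the construction. Before the next vertex is attached, or before the construction ends, at least $d-121$ of its stubs are joined. At most $120$ of them are joined to older stubs, and the others form at least two loops.
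\end{proof}

\section{Derivation of the main theorem}

Call a cell \emph{large} if its degree is at least $2L$. We treat separately the case where large cells are plentiful and the case of bounded degrees. In both statements, $\mu$ and $\nu$ are partitions of $2E$ with parts at least $3$, and $G=2+E-\ell(\mu)-\ell(\nu)$.

\begin{proposition}\label{large}
There are absolute constants $D_0$ and $G_1$ such that a non-orientable map of type $(\mu,\nu)$ exists whenever $G\ge G_1$ and the large parts of $\nu$ have sum at least $D_0$.
\end{proposition}

\begin{proposition}\label{bounded}
For every $D$ there is $G_2(D)$ such that a non-orientable map of type $(\mu,\nu)$ exists whenever $G\ge G_2(D)$ and all parts are at most $D$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D=\max(D_0,2L)$ and $G_0=\max(G_1,G_2(D))$. If some part exceeds $D$, apply Proposition \ref{large} or its dual. Otherwise apply Proposition \ref{bounded}. By Euler's formula, the surface obtained has $G$ crosscaps.
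\end{proof}

Let $h_{\lambda,\mu,\nu}(b)$ be the hypermap coefficients of Goulden and Jackson. Their values at $b=0$ and $b=1$ count the rooted hypermaps of type $(\lambda,\mu,\nu)$ on orientable surfaces and on all surfaces respectively \cite{GJ}.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, we have $h_{(2^E),\mu,\nu}(1)>h_{(2^E),\mu,\nu}(0)$. In particular this coefficient is not identically zero.
\end{corollary}

\begin{remark}\label{path}
Both proofs use the following observation. Suppose that $(q,r)$ is spherical and $(q',r')$ is not. By considering $(q,r')$, we find among these degrees a spherical pair that stops being spherical when just one of its entries is changed.
\end{remark}

\section{Proof of the two propositions}

\subsection{Many large faces}
We remove orientable \emph{pieces} from the prescribed cells until Lemma \ref{greedy} applies to what is left. The pieces are then grafted back.

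\medskip\noindent{\bf Bookkeeping.}
The cells not yet used form the \emph{pool}. Each piece has two \emph{marked} cells, which are either two faces sharing a border or, dually, two vertices joined by an edge. Its unmarked cells are taken from the pool. The degrees of its marked cells are subtracted from the degree of one cell of the same kind in the pool, called its \emph{host}. The vertex total and the face total of the pool therefore remain equal and even.

Hosts are chosen among large cells that have been declared \emph{open}. An open cell stays in the pool, and its degree never goes below a number called its \emph{floor}. Floors equal $L$ unless stated otherwise.

On each side, vertices and faces, the cells fall into \emph{classes}. There is one class for each degree less than $2L$, and one \emph{large class} that contains the large cells and the open ones. There are fewer than $4L$ classes in all, and a pair of classes that involves a large class is not spherical. A class of fixed degree is \emph{exhausted} if it has fewer than $C$ members, where $C$ is an absolute constant large enough for the steps below. A large class is exhausted if all its members are open and within $10$ of their floors. Exhausted classes stay exhausted. The other classes are \emph{active}.

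Put $A=4L+2LC$ and $D_0=3AL$. A large face of degree $k$ satisfies $\lfloor k/L\rfloor-1\ge k/(3L)$. So we can begin by opening at most $A$ faces, with floors that are multiples of $L$ and satisfy
\[
\sum(\text{floor}/L-1)=A .
\]
These faces form the \emph{reserve}. When a piece is \emph{charged to the reserve}, its marked faces will have total degree less than $80$. Its host is a reserve face with floor at least $2L$, and we lower that floor together with the degree. Each such piece will exhaust a class. So there are fewer than $4L$ of them, a host is always available, and at all times the faces of the pool satisfy
\begin{equation}\label{reserve}
\sum\lfloor k/L\rfloor\ge 2LC .
\end{equation}

\medskip\noindent{\bf Step 1: removing spherical pairs.}
Suppose that $(q,r)$ is a spherical pair of active classes, and that some active face class forms a non-spherical pair with $q$. We show how to exhaust one of these three classes. The same is done in the dual situation.

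\emph{The third class has a fixed degree $k$.} Remove the largest torus $T_N(q,r,k)$ that the pool allows. Mark two adjacent faces of degree at most $10$, and charge the piece to the reserve. In the dual situation all faces of the torus have degree at most $5$, and we again mark two adjacent faces and charge the reserve.

\emph{The third class is large.} Treat the residues modulo $r$ one after another. Let $k_1\le\dots\le k_p$ be the degrees of the unopened large faces in the current residue class, and put $s_j=(k_j-k_0)/r$. For a multiple $N$ of $6$ with $0<N\le p$, set
\[
t_0=t_{N-1}=0,\qquad t_j=s_j-t_{j-1}\quad(1\le j\le N-2).
\]
By induction $0\le t_j\le s_j$. Since $N-2$ is even, we also have $t_{N-2}\le s_{N-2}-s_1$. In the torus of Lemma \ref{chain}, the face $F_j$ has degree $k_j$ for $1\le j\le N-2$. We mark $F_0$ and $F_{N-1}$. Their total degree is at most
\[
2k_0+k_{N-2}-k_1\le k_{N-1}-L,
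\]
so the face $k_{N-1}$ can serve as host.

Choose the largest $N$ for which the pool has enough vertices of degree $q$ and faces of degree $r$, and remove this torus. If there is no such $N$, put $N=0$. Open those faces $k_j$ with $N-1\le j\le N+16$ that exist. Then take each open face in turn, and remove the tallest column that it can host and that the pool allows. The two distinguished faces of the column are marked.

If a column is limited by the pool, one of the classes $q,r$ is exhausted. Otherwise all open faces end within $10$ of their floors. In that case, suppose that $p>N+16$. The torus for $N+6$ was not available, although it needs at most $6k_{N+4}/r+O(1)$ more solids' worth of cells than the torus for $N$. The columns hosted by the twelve faces $k_{N+5},\dots,k_{N+16}$ have used at least
\[
12\Big\lfloor\frac{k_{N+4}-L}{2r}\Big\rfloor=\frac{6k_{N+4}}r-O(L)
\]
solids' worth. So one of the classes $q,r$ has $O(L)$ members left, and is exhausted. If instead $p\le N+16$, no unopened face of this residue remains. After all residues have been treated, one of the three classes is exhausted.

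Repeat Step 1 as long as possible. By Remark \ref{path}, in the end either no pair of active classes is spherical, or every such pair is. We exclude the second case. Removing a torus lowers $\kappa$ of the pool by $2$, and removing a column does not change it. The number of tori is bounded, so $\kappa\ge G-O(1)$. The number of open cells and their floors are bounded as well, so the exhausted classes have bounded total degree. In the second case only boundedly many terms of \eqref{kappa} are positive, and $\kappa=O(1)$. This is impossible once $G_1$ is large.

\medskip\noindent{\bf Step 2: removing short faces.}
Suppose that a vertex class $q<L$ and a face class $k<40$ are both active. The pair $(q,k)$ is not spherical. So there is an orientable map of positive genus, with at least two faces, whose vertex degrees are all $q$ and whose face degrees are all $k$ \cite{EEK}. It has connected cyclic covers of every degree. Remove the largest one that the pool allows, mark two adjacent faces, and charge it to the reserve. This exhausts one of the two classes. Repeat as long as possible.

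\medskip\noindent{\bf Step 3: assembly.}
There are now two possibilities. In the first, all face classes below $40$ are exhausted. The pool then has at most $40C$ short faces, and Lemma \ref{greedy} applies by \eqref{reserve}. In the second, all vertex classes below $L$ are exhausted. Their total degree is at most $L^2C$, whereas the pool has total degree at least $2L^2C$ by \eqref{reserve}. The vertices therefore satisfy $\sum\lfloor d/L\rfloor\ge LC/2\ge40C$, and the dual of Lemma \ref{greedy} applies.

In both cases the pool is realized by a non-orientable map in which every open face has two inner edges and every open vertex has two loops. An edge plays this role for at most one face and one vertex. By Hall's theorem we can choose distinct such edges, one for each open cell.

Graft every piece onto its host, using Lemma \ref{switch}(ii) or its dual. Each graft provides a new inner edge or loop for the next graft on the same host, and it does not affect the edges chosen for other hosts. Every host recovers its original degree, and the map stays non-orientable. This proves Proposition \ref{large}. \qed

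\subsection{Bounded degrees}
Suppose that Proposition \ref{bounded} fails for some $D$, and take a sequence of counterexamples with $G\to\infty$. After passing to a subsequence, the number of vertices of each degree is either constant or tends to infinity, and likewise for faces. Call the degree \emph{rare} in the first case and \emph{abundant} in the second. Let $Q$ and $R$ be the largest abundant vertex degree and face degree. By \eqref{kappa}, the pair $(Q,R)$ is hyperbolic. We use the geometry of Section 3.3 for this pair, and put $\Lambda=\operatorname{lcm}(2,Q,R)$.

\medskip\noindent{\bf A finite list of pieces.}
Consider the following maps, all made of abundant degrees:
\begin{itemize}
\item the tori $T_6(q,r,k)$ and their duals;
\item for each non-spherical pair, one orientable map of positive genus with these constant degrees;
\item one map $U$ with constant degrees $Q,R$ and with $\Lambda/2$ edges.
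\end{itemize}
The last two kinds exist by the theorem of \cite{EEK}: on a closed surface with $\chi\le0$, a map with constant degrees $q,k$ exists whenever $qV=2E=kF$ and $V-E+F=\chi$ have a solution in positive integers. Each map of the first two kinds contains a non-separating ring, by Lemma \ref{short}. So does $U$, which is a smooth closed hyperbolic surface. We fix one such ring in each map.

\medskip\noindent{\bf A piece for the exceptional cells.}
The next lemma handles whatever these pieces leave over.

\begin{lemma}\label{core}
There is a ring type $\gamma$ with the following property. Let $\mathcal E$ be any list of vertices and faces whose two degree totals are equal to the same even number $e$. Then some map contains a non-separating ring of type $\gamma$ and has as cells those of $\mathcal E$, together with vertices of degree $Q$ and faces of degree $R$.
\end{lemma}

\begin{proof}
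For every large $m\equiv1\pmod{2\Lambda}$, there are three permutations of $m$ points with product one that generate a transitive group, such that each has one fixed point and their other cycles have lengths $2$, $Q$ and $R$ respectively. This is a special case of \cite[Theorem 1.9]{LS}. For prime $m$, which suffices here, it also follows from \cite{SWZ}. We obtain an orientable generalized map $X_0$ of genus at least $3$. It has three cone points: the end of a half-edge, a vertex of degree $1$, and a face of degree $1$.

If $Q$ and $R$ are odd, let $X=X_0$. Otherwise we may assume by duality that $R$ is even. Choose a non-separating ring in $X_0$, and let $X$ be obtained by splicing $X_0$ with the generalized map of Lemma \ref{connector}(ii). Let $\sigma$ be the side provided by that lemma. In both cases $X$ is orientable, has genus at least $2$, and all its cone points other than the two cells of degree $1$ have angle $\pi$. By Lemma \ref{short}, choose a non-separating ring $\gamma$ in $X$, disjoint from $\sigma$ if $\sigma$ is defined.

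Remove the cone points from $X$. The fundamental group has standard generators with
\[
\prod_i[x_i,y_i]\prod_jz_j=1,
\]
where $x_2$ is freely homotopic to $\gamma$ and the $z_j$ encircle the cone points. We may take the two loops around the ends of $\sigma$ to have a common tail leading to $\sigma$.

Choose a large $d\equiv e\pmod\Lambda$; it is even. We assign permutations of $\{1,\dots,d\}$ to the $z_j$ as follows. At the vertex of degree $1$, the cycle lengths are the vertex degrees of $\mathcal E$, completed by cycles of length $Q$. At the face of degree $1$, they are the face degrees of $\mathcal E$, completed by cycles of length $R$. At every other cone point we take an involution without fixed points.

We need the product of these permutations to be even. Suppose it is odd. If $Q$ and $R$ are odd, replace $d$ by $d+\Lambda$. This adds an odd number of transpositions, and otherwise only cycles of odd length. If $R$ is even, use at the half-edge end of $\sigma$ an involution whose only fixed points are $1$ and $2$. At the other end of $\sigma$, choose the involution so that it exchanges $1$ and $2$.

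An even permutation is a product of two $d$-cycles \cite{B}, and is therefore a commutator whose first entry is a $d$-cycle. So we can satisfy the relation with $x_1$ a $d$-cycle and with $x_i,y_i$ trivial for $i\ge2$. The resulting branched cover of $X$ is connected and has the required cells. The ring $\gamma$ has $d$ disjoint lifts of the same type. Each is non-separating, because a lift of $y_2$ crosses it once.

If we used the involution with two fixed points, the cover still has two half-edges, and they lie in the same face. Join them with a twist. This changes no degree and alters only the gluing of four flags. For large $d$, some lift of $\gamma$ avoids these flags and remains a non-separating ring.
\end{proof}

\medskip\noindent{\bf End of the proof.}
By Lemma \ref{connector}(i), fix a map $B$ with constant degrees $Q,R$ that contains a one-sided curve, a ring of type $\gamma$, and rings of the types fixed above, all disjoint.

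Let $W$ be a multiple of $\Lambda$, to be chosen below. In a counterexample far along the sequence, set aside the rare cells, $W/Q$ vertices of degree $Q$, and $W/R$ faces of degree $R$. From the remaining cells, remove copies of the tori $T_6$ and of their duals as long as possible.

Call a degree \emph{active} if more cells of that degree remain than any piece in our list contains. By Remark \ref{path}, either every pair of active degrees is spherical or none is. Tori have $\kappa=0$, so the first case contradicts \eqref{kappa} when $G$ is large compared with $W$. Now remove copies of the orientable maps with constant degrees as long as possible. At the end, one side has no active degree. The two remaining totals differ by a constant, so both are bounded independently of $W$ and of the counterexample.

Let $\mathcal E$ consist of these remaining cells and the rare ones. Its vertex and face totals are equal and even, and $\mathcal E$ belongs to a finite set that does not depend on $W$. For each possible $\mathcal E$, fix a map $Z_{\mathcal E}$ given by Lemma \ref{core}. We choose $W$ so large that the cells set aside suffice for $B$ together with any one $Z_{\mathcal E}$. The vertices of degree $Q$ and the faces of degree $R$ that are then left have the same even total, which is a multiple of $\Lambda$. So they form copies of $U$.

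Every cell now belongs to $B$, to $Z_{\mathcal E}$, or to a copy of a map in our list. Splice all these maps into $B$, one after another. This is possible because each splice leaves a ring of the same type. The result is a map of type $(\mu,\nu)$, and it still contains the one-sided curve of $B$. This contradiction proves Proposition \ref{bounded}. \qed

\section{Appendix: covers containing prescribed rings}

We prove Lemma \ref{connector} by a standard use of subgroup separability. The group $\Delta$ has a surface subgroup of finite index. By Scott's theorem \cite{S}, every finitely generated subgroup $H$ of $\Delta$ is therefore an intersection of subgroups of finite index. A compact subset of $\HH/H$ embeds in $\HH/\Gamma$ as soon as $\Gamma\supset H$ avoids a suitable finite subset of $\Delta\setminus H$.

If $H$ is free, we can also require $\Gamma$ to be torsion-free. Indeed, all subgroups of finite index in $H$ are separable in $\Delta$. So the closure $\bar H$ of $H$ in the profinite completion $\hat\Delta$ is a free profinite group, and has no torsion. The nontrivial torsion elements of $\Delta$ form finitely many conjugacy classes. Their conjugates in $\hat\Delta$ form a compact set disjoint from $\bar H$, and this set is then disjoint from some open subgroup containing $\bar H$.

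\medskip\noindent(i) Let $g_1,\dots,g_s$ represent the ring types, and let $g_0\in\Delta$ be a glide reflection. For each $i$, choose a half-plane that avoids the axis of $g_i$ and lies in a fundamental domain of $\langle g_i\rangle$. The limit set of $\Delta^+$ is the whole circle. So after conjugating each $g_i$ separately, we may assume that the complements of these half-planes are pairwise disjoint. By Klein's combination theorem the $g_i$ generate a free group $H$, and their axes project to disjoint simple geodesics in $\HH/H$. Choose a torsion-free $\Gamma\supset H$ of finite index such that a neighbourhood of these geodesics embeds in $\HH/\Gamma$. This quotient is the required map.

\medskip\noindent(ii) Let $\rho$ and $\rho'$ be the half-turns about the midpoint of an edge and about the centre of an adjacent face. Both lie in $\Delta^+$, because $R$ is even. Let $g$ represent the ring type. As in (i), we may assume that
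\[
H=\langle\rho,\rho'\rangle*\langle g\rangle,
\]
and that in $\HH/H$ the ring is disjoint from the side joining the two centres.

Let $H_0$ be the kernel of the homomorphism $H\to\mathbb Z/2$ that is nontrivial on $\rho$ and $\rho'$ and trivial on $g$. It is a free group. Let $S\subset\Delta\setminus H$ be a finite set whose exclusion ensures that a neighbourhood of the ring and of the side embeds. Choose a torsion-free subgroup $\Gamma_1\subset\Delta^+$ of finite index that contains $H_0$ and avoids $S\cup S\rho$. Put
\[
\Gamma_0=\Gamma_1\cap\rho\Gamma_1\rho,\qquad\Gamma=\Gamma_0\cup\Gamma_0\rho .
\]
Then $\Gamma$ is a group that contains $H$ and avoids $S$, and its nontrivial torsion elements have order $2$. The quotient $\HH/\Gamma$ has the required properties. \qed

\end{document}
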